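\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
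\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title[Hilbert schemes with exponentially many components]{Hilbert schemes of space curves with exponentially many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the number of irreducible components of the Hilbert scheme $H_{d,g}$ of locally Cohen-Macaulay space curves when the degree $d$ is fixed and the genus $g$ tends to $-\infty$. For $d\le 4$ this number is known to grow at most quadratically. We prove that, in characteristic zero, it grows exponentially for every $d\ge 117$: it lies between $c^{|g|}$ and $2^{d|g|}$, where $c>1$ is an absolute constant. The components that we construct are indexed by Belyi maps. In degree $117$ their general curves are multiple lines, and exponentially many of them have the same cohomology.
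\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the number $\nu(d,g)$ of irreducible components of the Hilbert scheme $H_{d,g}$ of locally Cohen-Macaulay curves of degree $d$ and arithmetic genus $g$ in $\PP^3$. Since the curves may be non-reduced, $H_{d,g}$ is non-empty for all $d\ge2$ and $g\le 0$, and Martin-Deschamps and Perrin \cite{MDP} proved that it is almost always reducible if $d \ge 3$. Its components have been listed when the genus is close to the maximum (see \cite{A}, \cite{S}) and when the degree is at most four. In his survey \cite{H}, Hartshorne singles out the determination of the components, and above all of the multiple structures, as the main obstacle in the study of $H_{d,g}$.

In low degree the components are indexed by a few integers, so their number grows polynomially with $|g|$. One has $\nu(2,g)=1$, Nollet \cite{N} found $\nu(3,g)=\lfloor \frac{4-g}{3}\rfloor$, and Nollet and Schlesinger \cite{NS} obtained $\nu(4,g)\sim g^2/24$. Ellia, Hirschowitz and Mezzetti \cite{EHM} showed that there is no polynomial bound if the degree is allowed to grow as well. Their curves are smooth, so their result gives no information for fixed $d$. As far as we know, the order of growth of $\nu(d,g)$ as $g\to-\infty$ has not been determined for any $d\ge5$.

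It turns out that the pattern of the low degrees does not continue. We show that there is an absolute constant $c>1$ such that, for every $d\ge117$,
$$
c^{|g|}\le \nu(d,g)\le 2^{d|g|}\qquad\text{for all } g\ll0 .
$$
In particular, no fixed number of integers of polynomial size can label the components. We distinguish them instead by a Belyi map, that is, by a covering of $\PP^1$ with three branch values, which can be read off from the general curve. Belyi maps were used by Degtyarev \cite{D} to produce exponentially many equisingular families of plane curves of growing degree. There the singularities are prescribed. In the Hilbert scheme nothing is prescribed, and most of our work consists in showing that \emph{every} small deformation of our curves preserves the Belyi map.

Here is the plan of the paper.

In Section \ref{sec-prel} we fix the notation and describe curves as finite coverings of a line. We also construct exponentially many Belyi maps all of whose ramification points have index four.

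Section \ref{sec-bounds} contains two general estimates. The first one (Theorem \ref{thm-dim}) bounds the dimension of a family of curves in terms of the order of vanishing of their ideals. The second one (Proposition \ref{prop-upper}) is the upper bound for $\nu(d,g)$.

In Section \ref{sec-lines} we start from a curve $Z$ in the blow-up of a line and construct multiple lines of degree $117$ from which $Z$ can be recovered. They move in such a large family that the general curve of a component containing them must come from a deformation of $Z$ (Theorem \ref{thm-transform}). The simplest multiple lines that vanish to higher order and fill a component are the thick $4$-lines of \cite{NS}. For finite schemes, the idea of adding structure in order to control all deformations was used, with different methods, by Jelisiejew \cite{J}.

In Section \ref{sec-belyi} we attach a curve $Z_\beta$ to each of our Belyi maps $\beta$. A local computation shows that the ramification points of $\beta$ cannot split when $Z_\beta$ is deformed (Proposition \ref{prop-rigid}).

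These results are combined in Section \ref{sec-hilb}, where the main result is Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prel}

This section sets up the language and provides the Belyi maps that we need.
\medskip

\noindent{\bf 2.1. Notation}

\begin{itemize}
\item We work over an algebraically closed field $K$ of characteristic zero.
\item A curve is a projective scheme of pure dimension one without embedded points.
\item $x,y,s,t$ are the coordinates of $\PP^3$, $X:=\PP^3\setminus\{s=t=0\}$, and $\pi=(s:t):X\to\PP^1$. Thus $X$ is the total space of $\cO_{\PP^1}(1)^2$. In affine computations we put $s=1$.
\item $L\subset X$ is the line $\{x=y=0\}$ and $\fm\subset\cO_X$ is its ideal sheaf.
\item A coherent sheaf whose support is finite over $\PP^1$ is identified with its direct image. Its rank and its degree are those of the direct image.
\item The \emph{slopes} of a vector bundle $\bigoplus\cO_{\PP^1}(a_i)$ are the integers $a_i$.
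\item $O(h)$ denotes a number whose absolute value is at most an absolute constant times $h$.
\end{itemize}
\medskip

\noindent{\bf 2.2. Curves as coverings of a line}
\medskip

Let $H^\circ_{d,g}\subseteq H_{d,g}$ be the open subset of the curves contained in $X$. A general line misses a given curve and $\PGL_4$ is connected, so $H^\circ_{d,g}$ meets every component of $H_{d,g}$.

A curve $Y\in H^\circ_{d,g}$ is finite and flat over $\PP^1$. Hence $\cO_Y$ is a vector bundle of rank $d$, and
$$
\deg\cO_Y=1-g-d .
$$
Its fibers are spanned by the monomials in $x,y$ of degree less than $d$. Therefore each slope $a_i$ of $\cO_Y$ satisfies
\begin{equation}\label{eq-slopes}
1-d\le a_i\le \deg\cO_Y+d^2 .
\end{equation}
The largest slope is non-negative because $H^0(\cO_Y)\ne0$.

The geometric generic fiber of $Y\to\PP^1$ is a finite subscheme of an affine plane. We define the \emph{order} $o(Y)$ as the largest integer $k$ such that the ideal of this subscheme is contained in the $k$-th power of the ideal of some point. The inequality $o(Y)\ge k$ holds if and only if every fiber of $Y$ contains such a fat point. Hence it defines a closed subset of $H^\circ_{d,g}$.
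\medskip

\noindent{\bf 2.3. The positive degree of a vector bundle}
\medskip

For a vector bundle $\cF$ on a smooth connected projective curve, let $\deg^+\cF\ge0$ be the largest degree of a subsheaf of $\cF$. The following properties are immediate.
\begin{itemize}
\item If $0\to\cF'\to\cF\to\cF''$ is an exact sequence of vector bundles, then $\deg^+\cF\le\deg^+\cF'+\deg^+\cF''$.
\item If $\cF$ is generically generated by its global sections, then $\deg^+\cF=\deg\cF$.
\item If $\psi$ is a covering of degree $m$, then $m\deg^+\cF\le\deg^+\psi^*\cF$.
\item On $\PP^1$ one has $h^0(\cF)\le\deg^+\cF+\rk\cF$.
\end{itemize}
\medskip

\noindent{\bf 2.4. Belyi maps}
\medskip

By a \emph{Belyi map} we mean a finite morphism $\beta:\PP^1\to\PP^1$ with exactly three branch values. Two such maps are \emph{equivalent} if they are in the same orbit of $G:=\PGL_2\times\PGL_2$, acting on the source and the target.

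Fix the branch values. By Riemann's existence theorem, the connected coverings of degree $N$ that are unramified elsewhere correspond to the transitive pairs of permutations $(\sigma,\rho)$ of $N$ letters, up to conjugation. The ramification indices are the cycle lengths of $\sigma$, $\rho$ and $\sigma\rho$. These coverings are defined over $\overline{\mathbb Q}$, so the correspondence holds over $K$ (see \cite{LZ}, Chapters 1 and 2). In particular, the Belyi maps of degree $N$ form finitely many $G$-orbits. The stabilizers are finite, so each of these orbits has dimension six.

\begin{definition}
A Belyi map is \emph{of index four} if all its ramification points have index four and at least two of them lie over each branch value.
\end{definition}

Such a map has degree $N\ge8$, and by the Hurwitz formula it has fewer than $N$ ramification points. The next proof adapts Higman's method of joining coset diagrams (see \cite{C}).

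\begin{lemma}\label{lem-count}
Let $r\ge1$ and $N=12r+4$. There are at least $3^{r-1}/(6N)$ inequivalent Belyi maps of index four and degree $N$.
\end{lemma}

\begin{proof}
A \emph{block} is a copy of $\{1,2,3,4\}$ on which $\sigma$ acts as the cycle $(1\,2\,3\,4)$. We start with one block $B_0$ and perform $r$ steps. In step $i$ we add three new blocks. We denote by $(j_1,k_1)$ the pair $(3,4)$ of $B_{i-1}$, and by $(j_l,k_l)$, $l=2,3,4$, the pairs $(1,2)$ of the new blocks. We put
$$
\rho(j_l)=j_{l+1},\qquad \rho(k_{l+1})=k_l\qquad (l \bmod 4).
$$
If $i<r$, we choose one of the three new blocks as $B_i$. All the remaining letters are fixed by $\rho$.

We obtain a transitive pair of permutations of $N=4(3r+1)$ letters. The product $\sigma\rho$ exchanges odd and even labels, and $(\sigma\rho)^2$ exchanges the letters $1$ and $3$ of each block. Hence all cycles of $\sigma\rho$ have length four. So $\sigma$, $\sigma\rho$ and $\rho$ have $3r+1$, $3r+1$ and $2r$ cycles of length four, respectively, and no other non-trivial cycles. Since $3(8r+2)=2N-2$, the covering has genus zero. It is a Belyi map of index four.

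Given $(\sigma,\rho)$ and the letter $3$ of $B_0$, the $3^{r-1}$ possible sequences of choices can be told apart. Indeed, the new blocks in step $i$ are those of $\rho(j_1)$, $\rho^2(j_1)$, $\rho^3(j_1)$, and $B_i$ is the one whose letter $3$ is moved by $\rho$. There are $N$ ways to mark a letter and six ways to order the branch values, whence the claim.
\end{proof}

\section{Two bounds for families of curves}\label{sec-bounds}

Our first aim is to show that a family of curves of order at most $k$ has dimension at most $(k+1)|g|$, up to a term that does not depend on $g$. In the next two lemmas $Y\subset X$ is a curve of degree $d$ with $o(Y)\le k$, and $a$ is the largest slope of $\cO_Y$.

\begin{lemma}\label{lem-section}
Let $B\to\PP^1$ be a covering of degree $m$ by a smooth connected projective curve, and let $\Sigma\subseteq Y_B\subset X_B$ be a section over $B$. Put $\cL:=\cO_\Sigma(a+d)$, where the twist is pulled back from $\PP^1$. Then the vector bundle $\sHom(\cI_{Y_B},\cL)$ on $B$ has rank at most $k+1$, and
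$$
\deg^+\sHom(\cI_{Y_B},\cL)\le m\big[(k+1)(a+d)+2d^2\big].
$$
\end{lemma}

\begin{proof}
Write $\cI:=\cI_{Y_B}$. After a translation of $X_B$ we have $\Sigma=\{x=y=0\}$. Let $e\le \min(k,d)$ be the order of vanishing of $\cI$ along $\Sigma$. Make a general $K$-linear change of $x,y$, and let $S$ be the surface $\{x=0\}$. Then the generic fiber of $Y_B\cap S$ is defined by $y^e$. So $\cI\cO_S=y^e\cJ$, where $\cJ\subseteq\cO_S$ is an ideal of finite colength, say $\ell$. In particular
$$
\deg\cO_{Y_B\cap S}=\ell-m\tbinom e2 .
$$
Define $\cK$ by the exact sequence
$$
0\to\cK\to\cO_{Y_B}(-1)\xrightarrow{\;x\;}\cO_{Y_B}\to\cO_{Y_B\cap S}\to0 .
$$
It is a vector bundle of rank $e$ and degree $\ell-m\binom e2-md$. Since $\cK=\mathcal{T}or_1(\cO_{Y_B},\cO_S)$, it is also the kernel of $\cI\otimes\cO_S\to\cI\cO_S$. As $x$ annihilates $\cL$, we get an exact sequence
$$
0\to\sHom(\cI\cO_S,\cL)\to\sHom(\cI,\cL)\to\cK^\vee\otimes_{\cO_B}\cL .
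$$

The first term is the line bundle $\sHom(\cJ\cO_\Sigma,\cL(e))$. Its degree is positive and at most $m(a+d+e)+\ell$, because $\cJ\cO_\Sigma$ has colength at most $\ell$. By the choice of $a$, the $\cO_B$-module $\cK$ embeds in $\cL^d$. Thus the last term is generically generated by its global sections, and
$$
\deg^+(\cK^\vee\otimes\cL)=me(a+d)-\ell+m\tbinom e2+md .
$$
When the two estimates are added, $\ell$ cancels. Since $\binom e2+e+d\le2d^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-hom}
If $\cG\subseteq\cO_Y$ is an ideal of rank $n$, then
$$
\dim\Hom(\cI_Y,\cG)\le n\big[(k+1)(a+d+1)+2d^2\big].
$$
\end{lemma}

\begin{proof}
Choose $B\to\PP^1$ such that the support of $Y_B$ is a union of sections. There are sections $\Sigma_1,\dots,\Sigma_d\subseteq Y_B$, not necessarily distinct, with ideals $\fp_1,\dots,\fp_d$ whose product annihilates $\cO_{Y_B}$. Let $\cG_j\subseteq\cG_B$ be the subsheaf annihilated by $\fp_1\cdots\fp_j$. Then $\cG_0=0$ and $\cG_d=\cG_B$.

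The quotient $\cG_j/\cG_{j-1}$ is a sheaf on $\Sigma_j$; let $n_j$ be its rank. Each $\fp_i(1)$ is generated by two sections. Multiplication by their products embeds $\cG_j/\cG_{j-1}$, as an $\cO_B$-module, in a direct sum of copies of $\cO_{Y_B}(j-1)$, and hence in a direct sum of copies of $\cO_B(a+d)$. Projecting to suitable summands, we get an embedding
$$
\cG_j/\cG_{j-1}\subseteq\cO_{\Sigma_j}(a+d)^{n_j}.
$$
Since $\sum n_j=n$, Lemma \ref{lem-section} shows that $\sHom(\cI_{Y_B},\cG_B)$ has rank at most $n(k+1)$, and that its $\deg^+$ is at most $nm[(k+1)(a+d)+2d^2]$. This bundle is the pull-back of $\sHom(\cI_Y,\cG)$, and we conclude by \S 2.3.
\end{proof}

\begin{theorem}\label{thm-dim}
For all $d,k\ge1$ there is a constant $c(d,k)$ such that, for every $g$,
$$
\dim\{Y\in H^\circ_{d,g}\mid o(Y)\le k\}\le(k+1)(1-g-d)+c(d,k),
$$
provided this set is non-empty.
\end{theorem}

\begin{proof}
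We use induction on $d$. By (\ref{eq-slopes}) it is enough to consider the reduced locally closed subscheme $V$ on which $\cO_Y$ has given slopes $a_1\ge\dots\ge a_d$. Let $n$ be the first index such that $a_n\ge a_{n+1}+2$, and put $n=d$ if there is none. Consider the canonical subbundle $\cG:=\bigoplus_{i\le n}\cO(a_i)$ of $\cO_Y$. It satisfies $\deg\cG\ge n(a_1-d)$.

Since $\Hom_{\PP^1}(\cG(-1),\cO_Y/\cG)=0$, the subbundle $\cG$ is an ideal. It defines a subcurve $Y'\subset Y$, possibly empty, with $o(Y')\le k$ and $\deg\cO_{Y'}=\deg\cO_Y-\deg\cG$. The slopes are constant on $V$, so by Grauert's theorem the curves $Y'$ form a flat family over $V$.

The fiber of the morphism $Y\mapsto Y'$ injects into a Quot scheme of $\cI_{Y'}$, whose tangent space at $Y$ is $\Hom(\cI_Y,\cG)$. By Lemma \ref{lem-hom}, the fiber has dimension at most
$$
(k+1)\deg\cG+d\big[(k+1)(2d+1)+2d^2\big].
$$
If $n=d$ we are done. Otherwise we apply the induction hypothesis to the image.
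\end{proof}

\begin{remark}
For $k=1$ and $k=2$ the coefficient $k+1$ is attained by the double lines and by the thick $4$-lines, respectively. The latter form a family of dimension $9-3g$ (see \cite{NS}, Proposition 2.1).
\end{remark}

Our second estimate concerns the number of components.

\begin{proposition}\label{prop-upper}
For every $d$ one has $\nu(d,g)\le2^{d|g|}$ if $g\ll0$.
\end{proposition}

\begin{proof}
Fix a bundle $\cA=\bigoplus\cO(a_i)$ that occurs as $\cO_Y$ for some $Y\in H^\circ_{d,g}$. Let $V_\cA$ be the set of triples
$$
(\mathbf x,\mathbf y,v)\in\Hom(\cA,\cA(1))^2\times H^0(\cA)\qquad\text{with}\qquad \mathbf{xy}=\mathbf{yx}.
$$
Such a triple makes $\cA$ an $\cO_X$-module with a section $v$. The open subset of $V_\cA$ where $v$ generates this module maps onto the locus of the curves $Y$ with $\cO_Y\cong\cA$.

By (\ref{eq-slopes}) the integers $a_i+d-1$ are non-negative. Their sum $b$ is at most $|g|+d^2$. The set $V_\cA$ is defined in an affine space by
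$$
q=\dim\Hom(\cA,\cA(2))\le\sum_{i<j}|a_i-a_j|+3d^2\le(d-1)b+3d^2
$$
quadratic equations. By B\'ezout's inequality (\cite{F}, Example 12.3.1), it has at most $2^q$ irreducible components. There are at most $(b+1)^d$ choices for $\cA$. Hence $H^\circ_{d,g}$ is a union of at most $(b+1)^d\,2^{(d-1)b+3d^2}$ irreducible subsets, and this number is less than $2^{d|g|}$ for $g\ll0$.
\end{proof}

\section{Multiple lines and their transforms}\label{sec-lines}

Let $\varphi:\tX\to X$ be the blow-up along $L$. Its exceptional divisor is $E=\PP^1\times\PP^1$, with coordinates $t$ and $u=y/x$, and $\cO_E(E)=\cO(1,-1)$. In this section we relate certain components of $H_{117,g}$ to deformations of curves in $\tX$.

Let $Y\in H^\circ_{117,g}$ be a curve with $o(Y)\ge13$. A fat point of multiplicity $13$ has length $91$, so the geometric generic fiber of $Y$ contains exactly one. Its support is then defined over $K(t)$, and its closure is a section of $\pi$, that is, a line $L_Y$. This is the unique line with $\cI_Y\subseteq\cI_{L_Y}^{13}$. We say that $Y$ is \emph{centered} if $L_Y=L$. Exactly one translate of $Y$ by an element of $H^0(\cO_{\PP^1}(1))^2$ is centered.

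\begin{definition}
If $Y$ is centered, its \emph{transform} is the subscheme $Z(Y)\subset\tX$ defined by
$$
(\cI_Y\cap\fm^{14})\,\cO_{\tX}=\cI_{Z(Y)}(-14E).
$$
In general, $Z(Y)$ is the transform of the centered translate of $Y$.
\end{definition}

We are going to construct curves with a prescribed transform. For a subscheme $Z\subset\tX$ we put $\cJ_j:=\varphi_*\cI_Z(-jE)\subseteq\fm^j$.

\begin{definition}
A curve $Z\subset\tX$ is \emph{admissible} if it is supported on $E$, it is finite and flat of degree $13$ over $\PP^1$, and the generic fiber of $Z\cap E\to\PP^1$ is reduced of length four. For an integer $h\ge1$, we say that $Z$ has \emph{height at most $h$} if $\deg(\cO_X/\cJ_j)\le h$ for $j=13,14$.
\end{definition}

\begin{lemma}\label{lem-push}
Let $Z$ be admissible and $j\ge13$. Then:
\begin{itemize}
\item[(i)] $\cJ_j\cO_{\tX}=\cI_Z(-jE)$ and $\fm\cJ_j=\cJ_{j+1}$;
\item[(ii)] $\cJ_j$ defines a curve of degree $\binom{j+1}2+13$;
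\item[(iii)] $\cJ_j/\cJ_{j+1}=\varphi_*(\cI_Z\otimes\cO_E(-jE))$.
\end{itemize}
\end{lemma}

\begin{proof}
The fiber of $Z$ over a point of $L$ is a subscheme of $\PP^1$ of length at most $13$, so it imposes independent conditions on forms of degree $12$. By Nakayama's lemma $\fm^j\to\varphi_*\cO_Z(-jE)$ is surjective for $j\ge12$. This gives (ii), and also $R^1\varphi_*\cI_Z(-jE)=0$ for $j\ge12$, whence (iii). In particular $\cI_Z$ is $13$-regular relative to $\varphi$, which implies (i) (see \cite{L}, Example 1.8.24).
\end{proof}

For the rest of this section $Z$ is an admissible curve of height at most $h$. Let $W$ be the curve of degree $118$ defined by $\cJ_{14}$. Consider the following vector bundles on $L$, of ranks $14$, $15$ and $14$:
$$
\cE:=\cJ_{13}/\cJ_{14},\qquad \cF:=\cJ_{14}/\cJ_{15},\qquad \cS:=\fm^{13}/\fm^{14}=\cO(-13)^{14}.
$$
On the geometric generic fiber of $E\to\PP^1$, the sheaf $\cI_Z\otimes\cO_E$ is the direct sum of $\cO(-4)$ and of the structure sheaf of the four points of $Z\cap E$. By Lemma \ref{lem-push}(iii), the geometric generic fibers of $\cE$ and $\cF$ are therefore
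\begin{equation}\label{eq-generic}
H^0(\cO(9))\oplus H^0(\cO_{Z\cap E})\qquad\text{and}\qquad H^0(\cO(10))\oplus H^0(\cO_{Z\cap E}),
\end{equation}
and these decompositions are compatible with the multiplication by $x$ and $y$. In particular, the image $\cE'$ of the natural map $\cE\to\cS$ has rank $10$. This map is non-zero at each point of $L$, by Lemma \ref{lem-push}(i) and because $Z$ contains no fiber of $E$.

The slopes of any subsheaf of $\cE\subset\cO_W$ are bounded above by $O(h)$, by (\ref{eq-slopes}). Since $\deg\cE=O(h)$ and $\cE'\subseteq\cS$, all slopes of $\cE$, of $\cE'$ and of $\ker(\cE\to\cE')$ are $O(h)$. The slopes of $\cF$ are bounded below by $O(h)$, since $\cF$ is a quotient of $\cE(-1)^2$.

Now let $A\ge C_0h$ be an integer. Here $C_0$ is an absolute constant, chosen so large that the finitely many inequalities used in this section hold. Then $\cE(A)$ is globally generated and
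$$
h^0(\cE(A))=14A+O(h).
$$
For general $f\in H^0(\cE(A))$, the image $\bar f\in H^0(\cS(A))$ vanishes nowhere. Indeed, vanishing at a given point is a non-trivial condition, and it has codimension $10$ at all but finitely many points.

If $\bar f$ vanishes nowhere, then $f$ defines a subbundle $\cO(-A)\subset\cO_W$. It is an ideal, being annihilated by $\fm$. Let $Y_f\subset W$ be the corresponding curve. It has degree $117$, and its genus is
\begin{equation}\label{eq-genus}
g=-116-\deg\cO_W-A .
\end{equation}
It determines $f$ up to a scalar. Moreover $\cI_{Y_f}\subseteq\fm^{13}$ and $\cI_{Y_f}\cap\fm^{14}=\cJ_{14}$, so that $Z(Y_f)=Z$. We put
$$
\cK:=\cJ_{14}/\fm\cI_{Y_f}=\cF/(xf,yf),\qquad \cQ:=\cS/(\bar f).
$$

\begin{lemma}\label{lem-nohom}
For general $f$ one has $\Hom(\cK,\cQ)=0$.
\end{lemma}

\begin{proof}
Put $m:=\lfloor A/8\rfloor$. It suffices to show that the slopes of $\cQ$ are at most $m$ and that $\Hom(\cK,\cO(m))=0$.

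Let $\cB$ be the bundle of rank $9$ and degree $A+\deg\cE'$ whose slopes differ by at most one. The bundle $\sHom(\cE',\cB)$ is globally generated. Hence a general map $\cE'\to\cB$ is surjective, and its kernel is $\cO(-A)$. The map $H^0(\cE(A))\to H^0(\cE'(A))$ is surjective, so by semicontinuity $\cE'/(\bar f)\cong\cB$ for general $f$. We get an exact sequence
$$
0\to\cB\to\cQ\to\cS/\cE'\to0 .
$$
The last sheaf is a quotient of $\cS$ of degree $O(h)$. So the length of its torsion and the slopes of its free part are $O(h)$. It follows that the slopes of $\cQ$ are at most $A/9+O(h)\le m$.

Next we bound the dimension of the set of pairs $(\lambda,f)$, where $\lambda:\cF\to\cO(m)$ is non-zero and $\lambda(xf)=\lambda(yf)=0$. The two maps $\lambda x,\lambda y:\cE\to\cO(m+1)$ are not both zero, because $\cF=x\cE+y\cE$.

\underline{Case 1}. The maps $\lambda x$ and $\lambda y$ are linearly independent over $K(t)$. Then $f$ is a section of a subsheaf of $\cE(A)$ of rank $12$. Since $\dim\Hom(\cF,\cO(m))\le15m+O(h)$, these pairs depend on at most $(12+\frac{15}8)A+O(h)$ parameters.

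\underline{Case 2}. The maps $\lambda x$ and $\lambda y$ are linearly dependent over $K(t)$. This means that, at the generic point, $\lambda$ vanishes on $\ell\cE$ for some non-zero linear form $\ell$ in $x,y$. By (\ref{eq-generic}), the quotient $\cF/\ell\cE$ has dimension one, unless $\ell$ vanishes at one of the four points of $Z\cap E$, in which case it has dimension two. So the generic value of $\lambda$ lies in a fixed closed cone of dimension two. Embed $\cF^\vee(m)$ in $\cO(m')^{15}$, where $m'=m+O(h)$. A general constant projection $\cO(m')^{15}\to\cO(m')^2$ has finite fibers on this cone. Hence $\lambda$ depends on at most $2(m'+1)$ parameters. Since $f$ is a section of a subsheaf of rank $13$, these pairs depend on at most $(13+\frac14)A+O(h)$ parameters.

Both numbers are less than $h^0(\cE(A))$. Thus no such $\lambda$ exists for general $f$.
\end{proof}

The curves $Y_f$ form an irreducible family. We can now describe the components that contain it.

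\begin{theorem}\label{thm-transform}
Let $Z$ be admissible of height at most $h$, let $A\ge C_0h$, and let $\cC$ be an irreducible component of $H^\circ_{117,g}$ containing all the curves $Y_f$. Then:
\begin{itemize}
\item[(a)] every curve in $\cC$ has order at least $13$;
\item[(b)] there are an irreducible variety $T$ with a point $0$, a dominant morphism $T\to\cC$, $\tau\mapsto Y_\tau$, and a subscheme $\cZ\subset\tX\times T$, finite and flat over $\PP^1\times T$, such that $\cZ_0=Z$ and $\cZ_\tau=Z(Y_\tau)$ for all $\tau\in T$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We have
\begin{equation}\label{eq-dimC}
\dim\cC\ge h^0(\cE(A))-1=14A+O(h).
\end{equation}
By Theorem \ref{thm-dim} and (\ref{eq-genus}), the curves of order at most $12$ form a set of dimension at most $13A+O(h)$. This set is open, so it does not meet $\cC$.

(b) Let $T$ be the reduced scheme of the pairs $(Y,L')$, where $Y\in\cC$ and $L'\subset\PP^3$ is a line with $\cI_Y\subseteq\cI_{L'}^{13}$. The map $T\to\cC$ is proper and bijective, so $T$ is irreducible. Let $0\in T$ be the point over $Y_f$, where $f$ is as in Lemma \ref{lem-nohom}. Translating $L'$ to $L$, we get a flat family $\cY\subset X\times T$ of centered curves. As $T$ is reduced, $\cI_\cY$ is contained in $\fm^{13}$. Thus we have a natural map
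$$
\theta:\cI_\cY\to\cS\otimes\cO_T ,
$$
which vanishes on $\fm\cI_\cY$. It has rank one at each point of $\PP^1\times\{0\}$. In the following three steps we freely replace $T$ by a smaller neighborhood of $0$.
\smallskip

\underline{Step 1}. We show that $\theta$ has constant rank one.

Assume that this is not the case. Then we can pull back the family to a discrete valuation ring centered at $0$, with parameter $\epsilon$, over which $\bigwedge^2\theta\ne0$. Let $i\ge1$ be the largest integer such that $\epsilon^i$ divides $\bigwedge^2\theta$. Near a point of the special fiber, choose a section $e$ of $\cI_\cY$ such that $\theta(e)$ does not vanish. Let $v$ be a local section of $\cJ_{14}=\ker\theta_0$, and lift it to a section $\tilde v$ of $\cI_\cY$. We can write
$$
\theta(\tilde v)=\alpha\,\theta(e)+\epsilon^iz,\qquad\text{where }\alpha\equiv0\pmod\epsilon .
$$
Let $\psi(v)$ be the class of $z$ in $\cQ$. It does not depend on the way of writing $\theta(\tilde v)$. It does not depend on $\tilde v$, because by flatness two lifts differ by a section of $\epsilon\cI_\cY$. It does not depend on $e$ either: another choice changes $\theta(e)$ by a unit factor and a multiple of $\epsilon^i$, and $\epsilon$ divides $\alpha$.

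So $\psi$ is globally defined. It vanishes on $\fm\cI_{Y_f}$, and hence it is a map $\cK\to\cQ$. By Lemma \ref{lem-nohom} it is zero. But each local section of $\cI_\cY$ is the sum of a multiple of $e$ and of a section of the form $\tilde v$. Thus $\epsilon^{i+1}$ divides $\bigwedge^2\theta$, a contradiction.

It follows that the image of $\theta$ is a line subbundle, of degree $-A$ on each $\PP^1\times\{\tau\}$. Therefore $\cJ:=\ker\theta$ defines a flat family of curves $W_\tau$ with $W_0=W$, and the ideal of $W_\tau$ is $\cI_{\cY_\tau}\cap\fm^{14}$.
\smallskip

\underline{Step 2}. Let $F$ be the function field of $\PP^1\times T$, and let $J\subset F[x,y]$ be the generic fiber of $\cJ$. We show that the dimension $n$ of $(J:\fm)/J$ is $14$.

For general $\tau$, the sheaf $(\cI_{W_\tau}:\fm)/\cI_{W_\tau}$ has rank $n$, and its slopes are bounded above by $O(h)$, by (\ref{eq-slopes}). The curve $\cY_\tau$ is determined by $W_\tau$ and by a map from $\cO(-A)$ to this sheaf. The curves $W_\tau$ depend on $O(h)$ parameters, by Theorem \ref{thm-dim} with $d=k=118$, and the translations depend on four. Hence $\dim\cC\le nA+O(h)$, and (\ref{eq-dimC}) gives $n\ge14$.

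Let $R$ be the local ring of $F[x,y]$ at the origin. Since $n$ is the dimension of the socle of $R/JR$, the minimal free resolution of $JR$ has the form
$$
0\to R^n\xrightarrow{\;M\;}R^{n+1}\to JR\to0 .
$$
By the Hilbert-Burch theorem, $JR$ is generated by the maximal minors of $M$, so $J\subseteq\fm^n$. On the other hand $J\not\subseteq\fm^{15}$, because $\cJ\supseteq\fm\cI_\cY$ and $\theta\neq0$. Thus $n=14$.
\smallskip

\underline{Step 3}. Define $\cZ\subset\tX\times T$ by $\cJ\cO_{\tX\times T}=\cI_\cZ(-14E)$. By Step 1 its fibers are the transforms $Z(Y_\tau)$, and $\cZ_0=Z$. It is proper over $\PP^1\times T$. So we may assume that it is finite, with fibers of length at most $13$. As $\PP^1\times T$ is integral, flatness will follow if the generic fiber $Z_F$ has length $13$.

This is a property of Zariski's contracted ideals (see \cite{HS}, Chapter 14), and we include the argument. The entries of $M$ are in $\fm$. On the blow-up of $\operatorname{Spec}R$ they define a map $\cO(E)^{14}\to\cO^{15}$, whose maximal minors generate the ideal of the finite scheme $Z_F$. The Hilbert-Burch theorem provides an exact sequence
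$$
0\to\cO(E)^{14}\to\cO^{15}\to\cI_{Z_F}(-14E)\to0 .
$$
The higher direct images of $\cO$ and $\cO(E)$ vanish. Hence $\varphi_*\cI_{Z_F}(-14E)=JR$ and $R^1\varphi_*\cI_{Z_F}(-14E)=0$. Consequently $\varphi_*\cO_{Z_F}(-14E)\cong\fm^{14}/J$ at the origin, and the same is clear elsewhere. The length of $Z_F$ is therefore $118-105=13$.
\end{proof}

\section{The curve attached to a Belyi map}\label{sec-belyi}

Let $\beta$ be a Belyi map of index four and degree $N$. Replacing it by an equivalent map, we assume that its ramification points and its branch values $c_1,c_2,c_3$ are different from $\infty$. Consider on $E$ the graph $\Gamma:=\{u=\beta(t)\}$ and the lines $\Delta_i:=\{u=c_i\}$. In $\tX$ we have
\begin{equation}\label{eq-int}
E\cdot\Gamma=1-N,\qquad E\cdot\Delta_i=1 .
\end{equation}

We put on $\Gamma$ a structure of multiplicity ten that degenerates in a prescribed way at the points where $\Gamma$ is tangent to one of the lines $\Delta_i$. The special fibers belong to one of the strata of ideals of order two in the punctual Hilbert scheme of the plane (cf.\ \cite{B}). We use the chart of $\tX$ with coordinates $t,x,u$, in which $E=\{x=0\}$.

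\begin{lemma}\label{lem-Zbeta}
There is an admissible curve $Z_\beta$ with the following properties:
\begin{itemize}
\item[(i)] its cycle is $10\Gamma+\Delta_1+\Delta_2+\Delta_3$;
\item[(ii)] if $t_0$ is a ramification point of $\beta$ over $c_i$, then the fiber of $Z_\beta$ over $t_0$ is defined, at the point $(x,u)=(0,c_i)$, by the ideal
$$
(\xi\eta,\;\xi^5-\eta^6),\qquad\text{where }\ \xi=u-c_i,\quad \eta=x-\xi ;
$$
\item[(iii)] its height is at most $C_1N$, where $C_1$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a local model over $K[[w]]$. On the hyperbola $\xi\eta=w^9$ consider the points $p=(w^5,w^4)$ and $q=(w^4,w^5)$. Over $K((w))$ the divisor $10p+q$ is defined by
$$
P:=\xi^{-6}(\xi-w^5)^{10}(\xi-w^4)=\sum_{j=0}^{11}\alpha_j\,\xi^{5-j}.
$$
Here $\alpha_0=1$, $\alpha_{11}=-w^{54}$, and $w^{5j-1}$ divides $\alpha_j$ for $j\ge1$. Replacing $\xi^{-1}$ by $w^{-9}\eta$, we turn $P$ into a polynomial in $\xi,\eta,w$ that is congruent to $\xi^5-\eta^6$ modulo $w$. The ideal $(\xi\eta,\xi^5-\eta^6)$ has colength $11$, so it defines the flat limit of $10p+q$.

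Introduce the coordinates $x=\xi+\eta-w^4-w^5$ and $u=c_i+\xi-w^4$. For $w=0$ this is the change of coordinates in (ii). The point $q$ becomes $(x,u)=(0,c_i)$. The line $x=0$ meets the hyperbola transversally at $p$ and $q$. So the scheme $10p$ has equations
\begin{equation}\label{eq-model}
x^{10}=0,\qquad u=c_i+w^5-w^4+\gamma_1^0x+\dots+\gamma_9^0x^9 ,
\end{equation}
where the series $\gamma_j^0\in K((w))$ do not depend on any of our data.

If the coefficients $\gamma_j^0$ are allowed to vary, the union of (\ref{eq-model}) and $q$ defines a morphism from the affine $9$-space over $K((w))$ to the Hilbert scheme of $11$ points in the plane. This morphism is continuous in the $w$-adic topology. Hence there is an absolute constant $\mu$ such that the flat limit does not change if the $\gamma_j^0$ are modified by elements of $w^\mu K[[w]]$. We take $\mu$ larger than the orders of the poles of the $\gamma_j^0$.

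At each ramification point $t_0$ of $\beta$, say over $c_i$, there is a formal parameter $w$ with $\beta=c_i+w^5-w^4$. By the Chinese remainder theorem there are $\gamma_1,\dots,\gamma_9\in K(t)$ such that $\gamma_j\equiv\gamma_j^0$ modulo $w^\mu K[[w]]$ at all these points. We can take them with denominator $\prod(t-t_0)^\mu$ and numerators of degree less than $2\mu N$. Let $Z_\beta$ be the closure in $\tX$ of the following scheme over $K(t)$: the union of the three points $(x,u)=(0,c_i)$ and of
$$
x^{10}=0,\qquad u=\beta+\gamma_1x+\dots+\gamma_9x^9 .
$$
Then $Z_\beta$ is admissible and satisfies (i) and (ii).

Finally, let $j\in\{13,14\}$. A section $\Phi(x,y)$ of $\fm^j$ belongs to $\cJ_j$ if and only if $x^{-j}\Phi(x,xu)$ vanishes on the generic fiber of $Z_\beta$. These are $13$ linear conditions on $\fm^j/\fm^{j+10}$, whose coefficients are polynomials of bounded degree in $\beta,\gamma_1,\dots,\gamma_9$. Clearing denominators, we embed $\fm^j/\cJ_j$ in $\cO(b)^{13}$ with $b=O(N)$. This proves (iii).
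\end{proof}

The reason for the choice in (ii) is the following local result.

\begin{lemma}\label{lem-local}
Let $R=K[[w,\epsilon]]$, and let $D=R[[\xi,\eta]]/I$ be a finite flat $R$-algebra whose closed fiber is defined by $(\xi\eta,\xi^5-\eta^6)$. Assume that its generic fiber consists of a curvilinear scheme of length ten at a point $p$ and of a simple point $q$, where $p$ and $q$ have coordinates in $R$. Then:
\begin{itemize}
\item[(a)] $\xi(p)-\xi(q)$ and $\eta(p)-\eta(q)$ have a common factor that is not a unit;
\item[(b)] if $\xi+\eta$ vanishes at $p$ and at $q$, then $\xi(p)-\xi(q)$ is a unit times a fourth power.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fm_R$ be the maximal ideal of $R$. We write $\sim$ for equality up to a unit. By flatness, $I$ is generated by lifts of $\xi\eta$ and of $\xi^5-\eta^6$. By the Morse lemma with parameters, there are coordinates $\xi',\eta'$, congruent to $\xi,\eta$ modulo $\fm_R$, in which the first generator is $\xi'\eta'-\delta$, with $\delta\in\fm_R$. By the Weierstrass preparation theorem, $D/\xi'D$ and $D/\eta'D$ are free over $R/\delta R$, of ranks $6$ and $5$.

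We claim that $\delta\ne0$. Otherwise $\xi'\eta'=0$ in the local ring of the generic fiber at $p$, which has the form $F[z]/(z^{10})$, where $F$ is the fraction field of $R$. The colengths of $\xi'$ and $\eta'$ in this ring are at most $6$ and $5$, and their sum is at least $10$. So both are at least $4$. This is impossible, because $\xi'$ and $\eta'$ generate the ring over $F$.

Let $(\xi_p,\eta_p)$ and $(\xi_q,\eta_q)$ be the new coordinates of $p$ and $q$. They belong to $\fm_R$. The determinant of the multiplication by $\xi'$ on $D$ generates the Fitting ideal of $D/\xi'D$. Hence
$$
\xi_p^{10}\xi_q\sim\delta^6,\qquad \xi_p\eta_p=\xi_q\eta_q=\delta .
$$
Put $a:=\xi_p/\eta_p$ and $b:=\eta_p^3/\xi_p^2$. The above relations give $\eta_q\sim a^5$ and $\xi_q\sim b^2$. As $R$ is normal, $a$ and $b$ belong to $\fm_R$. Thus, for some unit $v$,
$$
(\xi_p,\eta_p)=(a^3b,\;a^2b),\qquad(\xi_q,\eta_q)=(vb^2,\;v^{-1}a^5),
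$$
and therefore
\begin{equation}\label{eq-diff}
(\xi_p-\xi_q,\;\eta_p-\eta_q)=(a^3-vb)\cdot(b,\;-v^{-1}a^2).
\end{equation}
The vector $(\xi(p)-\xi(q),\,\eta(p)-\eta(q))$ is obtained from (\ref{eq-diff}) by applying a matrix congruent to the identity modulo $\fm_R$. This proves (a).

In case (b), it follows that both entries of (\ref{eq-diff}) are unit multiples of $\xi(p)-\xi(q)$, which is not zero. Hence $b\sim a^2$ and $a^3-vb\sim a^2$. We conclude that $\xi(p)-\xi(q)\sim a^4$.
\end{proof}

Recall that $G=\PGL_2\times\PGL_2$ acts on $E=\PP^1\times\PP^1$.

\begin{proposition}\label{prop-rigid}
Let $T$ be a smooth connected variety of dimension one, let $0\in T$, and let $\cZ\subset\tX\times T$ be finite and flat over $\PP^1\times T$, with $\cZ_0=Z_\beta$. Then, for general $\tau\in T$, the support of $\cZ_\tau$ is contained in $E$ and is a $G$-translate of $\Supp Z_\beta$.
\end{proposition}

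\begin{proof}
Each irreducible component $V$ of $\cZ$ is finite and surjective over $\PP^1\times T$. If $V\not\subseteq E\times T$, then $E\cdot V_0=E\cdot V_\tau\ge0$. By (\ref{eq-int}) and Lemma \ref{lem-Zbeta}(i), and since $N\ge8$, the curve $V_0$ cannot contain $\Gamma$. So all the components containing $\Gamma\times\{0\}$ lie in $E\times T$.

Over the completed local ring of $\PP^1\times T$ at the generic point of $\PP^1\times\{0\}$, the scheme $\cZ$ splits into four pieces, of degrees $10,1,1,1$. The first piece is supported on $E$, and its closed fiber meets $E$ in length one. Hence its generic fiber also meets $E$ in length one. It follows that the geometric generic fiber of $\cZ\to\PP^1\times T$ consists of a curvilinear point of length ten on $E$ and of three simple points.

The first point is rational over the function field of $\PP^1\times T$. Its closure is finite and birational over this normal surface, so it is a section $p$. This section is the graph of a family of maps $\beta_\tau$ of degree $N$, with $\beta_0=\beta$. The union of the other components has its special fiber supported on the disjoint union of $\Delta_1,\Delta_2,\Delta_3$. After replacing $T$ by an \'etale neighborhood of $0$, it splits into three sections $q_1,q_2,q_3$, where $q_i$ extends $\Delta_i$.

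Let $t_0$ be a ramification point of $\beta$ over $c_i$. By Lemma \ref{lem-Zbeta}(ii), we can apply Lemma \ref{lem-local} to $p$ and $q_i$ over the completed local ring of $\PP^1\times T$ at $(t_0,0)$. The common factor in (a) does not vanish along $\PP^1\times\{0\}$, because $\Gamma\ne\Delta_i$. It divides $x(q_i)$, because $x=\xi+\eta$ and $x(p)=0$.

Suppose that $q_i$ is not contained in $E\times T$. Then $q_i^*E$ is an effective divisor on $\PP^1\times T$, of degree one on the fibers over $T$. By what we have just seen, its horizontal part passes through $(t_0,0)$ for every ramification point $t_0$ over $c_i$. There are at least two such points, which is a contradiction. Thus $q_i\subset E\times T$. Since $u$ has degree zero on $\Delta_i$, the section $q_i$ has the form $\{u=c_i(\tau)\}$.

Now Lemma \ref{lem-local}(b) applies. At $(t_0,0)$ the function $\beta_\tau(t)-c_i(\tau)$ is a unit times $a^4$, and the restriction of $a$ to $\tau=0$ has a simple zero. So, near $(t_0,0)$, the divisor of this function is four times a curve that is \'etale over $T$. Hence, for general $\tau$, the map $\beta_\tau$ has at least as many ramification points of index four over $c_i(\tau)$ as $\beta$ has over $c_i$. By the Hurwitz formula it has no other ramification. Thus $\beta_\tau$ is a Belyi map with branch values $c_1(\tau),c_2(\tau),c_3(\tau)$.

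By \S 2.4 the general maps $\beta_\tau$ lie in a single $G$-orbit. Its closure contains the orbit of $\beta$, which has the same dimension. So the two orbits coincide. Since $\Supp\cZ_\tau$ is the union of the graph of $\beta_\tau$ and of the lines $\{u=c_i(\tau)\}$, the proof is complete.
\end{proof}

\section{The number of components of the Hilbert scheme}\label{sec-hilb}

We are ready to attach a component of the Hilbert scheme to each Belyi map of index four. Put $C_2:=(C_0+1)C_1$.

\begin{proposition}\label{prop-component}
Let $\beta$ be a Belyi map of index four and degree $N$, and let $g\le-116-C_2N$. Then $H^\circ_{117,g}$ has an irreducible component $\cC_\beta$ whose general curve $Y$ has the following properties:
\begin{itemize}
\item[(a)] $o(Y)\ge13$, and $\Supp Z(Y)$ is a $G$-translate of $\Supp Z_\beta$;
\item[(b)] $Y$ is supported on a line.
\end{itemize}
Inequivalent maps give distinct components.
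\end{proposition}

\begin{proof}
Apply the construction of Section \ref{sec-lines} to $Z=Z_\beta$, with $h=C_1N$, and define $A$ by (\ref{eq-genus}). Then $A\ge C_0h$. Let $\cC_\beta$ be a component containing all the curves $Y_f$, and let $T$ and $\cZ$ be as in Theorem \ref{thm-transform}.

By Chevalley's theorem, the points $\tau\in T$ such that $\Supp\cZ_\tau$ is a $G$-translate of $\Supp Z_\beta$ form a constructible set. This set is dense. Otherwise we could choose an irreducible curve in $T$ through $0$ that is not contained in its closure, and Proposition \ref{prop-rigid} would fail for the normalization of this curve. Since $T$ dominates $\cC_\beta$, we get (a).

Outside $E$ the transform of a centered curve coincides with the curve itself. Hence (a) implies (b).

Finally, $\Supp Z(Y)$ has exactly one irreducible component on which $u$ is not constant, and it is the graph of a map equivalent to $\beta$. So $\cC_\beta$ determines the equivalence class of $\beta$.
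\end{proof}

\begin{theorem}\label{thm-main}
There is an absolute constant $c>1$ such that, for every $d\ge117$ and all sufficiently negative $g$,
$$
c^{|g|}\le\nu(d,g)\le2^{d|g|}.
$$
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop-upper}. For the lower bound assume first that $d=117$. Let $r$ be the largest integer such that $N=12r+4$ satisfies $116+C_2N\le|g|$. By Lemma \ref{lem-count} and Proposition \ref{prop-component},
$$
\nu(117,g)\ge\frac{3^{r-1}}{6N}.
$$
As $r-|g|/(12C_2)$ is bounded, any constant $c$ with $1<c<3^{1/(12C_2)}$ will do.

To increase the degree we add lines. The pairs consisting of a curve in $H_{d,g}$ and of a line disjoint from it form a scheme with $\nu(d,g)$ irreducible components. Taking the union defines a morphism from this scheme to $H_{d+1,g-1}$. It is \'etale, because the two disjoint parts deform independently. So each component of the source dominates a component of the target. The fibers have at most $d+1$ points, whence
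$$
\nu(d+1,g-1)\ge\frac{\nu(d,g)}{d+1}.
$$
By induction, the same constants $c$ work for each $d\ge117$.
\end{proof}

Since $H_{d,g}$ is open in the Hilbert scheme of all subschemes of $\PP^3$ with the same Hilbert polynomial, the lower bound holds for that scheme too. We end by noting that the usual cohomological invariants do not separate our components.

\begin{corollary}
There is a constant $c'>1$ such that, for $g\ll0$, the Hilbert scheme $H_{117,g}$ has at least $(c')^{|g|}$ irreducible components whose general curves $Y$ are multiple lines and share the same numbers $h^i(\PP^3,\cI_Y(j))$, for all $i$ and $j$.
\end{corollary}

\begin{proof}
We have found exponentially many components whose general curve is a multiple line. So it suffices to bound the number of cohomology tables of the curves $Y\in H_{117,g}$ supported on $L$ by a polynomial in $|g|$. Such a table is determined by the numbers $h^0(\cO_Y(j))$ and $h^0(\PP^3,\cI_Y(j))$.

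The former depend only on the slopes of $\cO_Y$. For $j\ge0$, the latter equal $h^0(\PP^1,\cK_j(j))$, where $\cK_j$ is the kernel of the map
$$
\bigoplus_{i\le j}\cO(-i)^{i+1}\to\cO_Y
$$
given by the monomials in $x,y$. Since $\fm^{117}\subseteq\cI_Y$, the bundles $\cK_0,\dots,\cK_{116}$ determine all the others. Their ranks are bounded and their slopes are non-positive. By (\ref{eq-slopes}) their degrees are $O(|g|)$, and so are the slopes of $\cO_Y$. Thus the table depends on a bounded number of integers of size $O(|g|)$.
\end{proof}

We have not tried to optimize the number $117$, and we expect that exponential growth begins in much lower degree. Our method does not decide the order of growth of $\nu(d,g)$ for $5\le d\le116$.

\end{document}
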